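\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title{$h\to\mu\tau$, $h\to\mu\mu$ and muon g-2 at two loops in the alignment
limit of the two-Higgs-doublet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lepton couplings of the 125 GeV Higgs, together with the lepton
dipole moments, in the exact alignment limit of the general two-Higgs-doublet
model. Both receive a two-loop contribution that is cubic in the lepton Yukawa
matrix $\rho$ of the second doublet. It contains no lepton mass, survives for
degenerate $H$ and $A$, and cannot be absorbed into a Higgs mixing angle. We
calculate it for complex couplings and arbitrary scalar masses above $m_h$. For
$|\rho_{\mu\tau}|\neq|\rho_{\tau\mu}|$ it gives lower bounds on
$\Br(h\to\mu\tau)$ and $\Br(\tau\to\mu\gamma)$ that hold for any choice of the
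mixing and of the quark couplings. For a heavy degenerate doublet with
$\rho_{\mu\mu}=0$, it relates the shift of the $h\mu\mu$ coupling to the muon
g-2 by $\delta\kappa_\mu\simeq0.04\,k_3\,(\Delta a_\mu/10^{-9})$, where $k_3$ is
the portal coupling. This relation is independent of the heavy mass and of the
Yukawa couplings. At 1 TeV and for couplings of order one, both quantities
exceed their one-loop values by about an order of magnitude or more.
\end{abstract}

\maketitle

\section{Introduction}
The CMS collaboration once reported a $2.4\sigma$ excess in the
lepton-flavor-violating (LFV) decay $h\to\mu\tau$ \cite{cms1}. With the run-II
data, CMS and ATLAS now limit the branching ratio to $0.15\%$ and $0.18\%$
\cite{run2}. The final Fermilab measurement of the muon g-2 and the 2025 theory
average differ by $\Delta a_\mu=(3.8\pm6.3)\times10^{-10}$ \cite{amu}, and Belle
finds $\Br(\tau\to\mu\gamma)<4.2\times10^{-8}$ \cite{belle}. These observables
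have thus become precision tests, for which the leading terms of a model must be
known completely.

The general two-Higgs-doublet model (2HDM) contributes to all of them
\cite{dg,ost,att,iguro}. Wang, Yang and Han \cite{wyh} considered its exact
alignment limit \cite{gh}. They took the couplings of $h$ at the tree level,
where they are standard, and assigned the $\mu\tau$ signal to a second scalar at
126 GeV. Their LFV contribution to the muon g-2 is a one-loop term, which is
proportional to $m_\tau$ and vanishes for $m_H=m_A$. One-loop shifts of the
$h$ couplings due to scalar mixing were discussed in \cite{fkt}. For the dipoles,
the two-loop diagrams of \cite{bz} were completed in \cite{ckss,aghp}. The most
general result \cite{alt} is kept to quadratic order in the Yukawa couplings.

In this paper we add the two-loop diagrams with three Yukawa vertices on the
lepton line. We show that they are the only source, through two loops and for
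massless leptons, of a flavor structure other than $\rho$ itself. They make the
lepton couplings of $h$ nonstandard even in exact alignment, and they tie these
couplings to the dipole moments. We are not aware of an earlier calculation of
this effect. Relations between $h\to\mu\mu$ and the muon dipoles are known for
other mechanisms \cite{ellipse}, and we follow that idea. All results below are
analytic.

Sec. II fixes the model and the observables. Sec. III contains the two-loop
calculation and its consequences, and Sec. IV is the conclusion. The integrals
are evaluated in the appendix.

\section{The two-Higgs-doublet model and its alignment limit}
\subsection{The scalars in the Higgs basis}
In the notation of \cite{wyh} the potential is
\begin{align}
V={}&\mu_1H_1^\dagger H_1+\mu_2H_2^\dagger H_2
+\tfrac{k_1}{2}(H_1^\dagger H_1)^2+\tfrac{k_2}{2}(H_2^\dagger H_2)^2
+k_3(H_1^\dagger H_1)(H_2^\dagger H_2)+k_4|H_1^\dagger H_2|^2\nonumber\\
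&+\Big[\tfrac{k_5}{2}(H_1^\dagger H_2)^2
+(\mu_3+k_6H_1^\dagger H_1+k_7H_2^\dagger H_2)H_1^\dagger H_2+{\rm h.c.}\Big].
\end{align}
The neutral components are $H_1^0=(v+h+iG^0)/\sqrt2$ and $H_2^0=(H+iA)/\sqrt2$,
with $v=246$ GeV. We rephase $H_2$ to make $k_5$ real and allow $k_7$ to be
complex. Tree-level alignment means $k_6=\mu_3=0$. Then
\begin{equation}
m_\pm^2=\mu_2+\tfrac12k_3v^2,\qquad m_{H,A}^2=m_\pm^2+\tfrac12(k_4\pm k_5)v^2 .
\end{equation}
The couplings of $h$ to a pair of these scalars are diagonal and equal to
$g_\phi=\partial m_\phi^2/\partial v$. The vertices with three $H_2$ fields and
no Goldstone boson are
\begin{equation}\label{V3}
V\supset(v+h)\,({\rm Re}\,k_7\,H-{\rm Im}\,k_7\,A)
\Big[H^+H^-+\tfrac12(H^2+A^2)\Big].
\end{equation}

Beyond the tree level, alignment is a renormalization condition. We cancel all
tadpoles, and we fix the complex $k_6$ so that the one-loop $h$--$H$ and $h$--$A$
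mixings vanish at $q^2=m_h^2$. This is possible because the mixings are real when
the extra scalars are heavier than $h$ and light fermion masses are neglected.
We assume both.

\subsection{The lepton couplings}
With $m$ the diagonal lepton mass matrix and $\rho$ a complex matrix,
\begin{equation}
-\mathcal L=\bar\ell_L\Big[m\Big(1+\frac hv\Big)+\rho\,\frac{H+iA}{\sqrt2}\Big]\ell_R
+\bar\nu_L\,\rho\,\ell_RH^++{\rm h.c.}
\end{equation}
The quark couplings of $H_2$ are arbitrary unless stated otherwise. We describe
the loop effects by two matrices $Y$ and $D$,
\begin{equation}
\mathcal L_{\rm eff}=-h\,\bar\ell_L\Big(\frac mv+Y\Big)\ell_R
+\frac e2\,\bar\ell_L\sigma^{\mu\nu}F_{\mu\nu}D\,\ell_R+{\rm h.c.},
\end{equation}
where the covariant derivative is $\partial_\mu+ieQA_\mu$. Flavor-universal
corrections to $m/v$ are left out. The observables are
\begin{gather}
\delta\kappa_\mu=\frac{v}{m_\mu}Y_{\mu\mu},\qquad
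\Delta a_\mu=2m_\mu\,{\rm Re}\,D_{\mu\mu},\qquad d_\mu=-e\,{\rm Im}\,D_{\mu\mu},
\label{obs}\\
\Br(h\to\mu\tau)=\frac{m_h}{8\pi\Gamma_h}\big(|Y_{\mu\tau}|^2+|Y_{\tau\mu}|^2\big),
\label{brh}\\
\frac{\Br(\tau\to\mu\gamma)}{\Br(\tau\to\mu\nu\bar\nu)}
=\frac{48\pi^3\alpha_{\rm em}}{G_F^2m_\tau^2}\big(|D_{\mu\tau}|^2+|D_{\tau\mu}|^2\big).
\label{brg}
\end{gather}
The $h\to\mu\mu$ rate is rescaled by $|1+\delta\kappa_\mu|^2$.

All one-loop terms contain a lepton mass. Those enhanced by an internal
chirality flip have the structure $\rho m\rho$ and cancel between $H$ and $A$ for
$k_5=0$. For a degenerate doublet of mass $M\gg m_h$ there remain
\begin{equation}\label{oneloop}
D^{(1)}=\frac{2\rho\rho^\dagger m+m\rho^\dagger\rho}{192\pi^2M^2},\qquad
Y^{(1)}=\frac{k_3v\,(\rho\rho^\dagger m+2m\rho^\dagger\rho)}{64\pi^2M^2}.
\end{equation}
The first expression is taken from \cite{ost,alt}. The second follows from the
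low-energy theorem \cite{let}, $Y=v\,\partial_v(m/v)$, applied to the kinetic
corrections $\delta Z_{L,R}=(\rho\rho^\dagger,\,2\rho^\dagger\rho)
\ln(\Lambda^2/M^2)/32\pi^2$.

\section{Two-loop calculations and discussions}
\subsection{Two-loop calculations}
From now on the leptons are massless inside the two-loop diagrams.

{\bf (1) The contributing diagrams}. For $m=0$, neither $h$ nor the Goldstone
bosons couple to leptons. Gauge vertices preserve flavor and chirality. The open
lepton line in $Y$ or $D$ therefore has an odd number of Yukawa vertices, which
alternate between $\rho$ and $\rho^\dagger$.

Consider an irreducible diagram in which $n$ virtual bosons end on this line.
Removing the line leaves $r$ connected pieces, each attached at least twice, and
the diagram has at least $n-r$ loops. Through two loops, $n\le4$. Three Yukawa
vertices then require one of the following:
\begin{itemize}
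\item[(i)] $n=4$, with two tree-like pieces, one of which turns an $H_2$ field
into a gauge boson;
\item[(ii)] $n=3$, with one tree-like piece joining three $H_2$ fields.
\end{itemize}
For $k_6=\mu_3=0$ no bosonic vertex contains exactly one $H_2$ field. This
excludes (i), and it also excludes any irreducible one-loop diagram. In (ii) it
forces the three scalars to meet at a vertex of Eq. (\ref{V3}). The external
boson is attached to this vertex or to one of the propagators.

Among the reducible diagrams, those with a one-loop mixing of $h$ with $H$ or
$A$ vanish by the alignment condition. The two-loop mixing multiplies $\rho$.
Corrections to the other external legs multiply one-loop amplitudes, which
vanish. Hence, through two loops,
\begin{equation}\label{structure}
Y=\theta\,\rho+K_h\,\rho\rho^\dagger\rho,\qquad
D=Z\,\rho+K_\gamma\,\rho\rho^\dagger\rho ,
\end{equation}
with four flavor-independent coefficients. The coefficient $Z$ is the one
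calculated in \cite{alt}. The coefficient $\theta$ acts as a mixing angle. A
two-loop change of $k_6$ gives it any complex value without affecting the other
three at this order, so we keep it free. Our task is to find $K_h$ and $K_\gamma$.

{\bf (2) The underlying self-energy}. Starting from the outgoing lepton, let the
three scalars have squared masses $a,b,c$. The two internal leptons have momenta
$k$ and $l$. Put $S_k=\slashed k/k^2$, $\Delta_a(k)=k^2-a$ and
$W=[\Delta_a(k)\Delta_b(k-l)\Delta_c(l)]^{-1}$, and let $G$ be the product of the
four couplings. The diagram contributes to the lepton mass
\begin{equation}\label{Sigma}
\Sigma=-G\int\!\frac{d^4k\,d^4l}{(2\pi)^8}\,S_kS_lW=\frac{G\,I(a,b,c)}{(16\pi^2)^2},
\qquad I=\int\! d\Omega .
\end{equation}
Here $\alpha,\beta,\gamma$ are Schwinger parameters for the scalars, $\xi,\eta$
are those for the leptons, and
\begin{equation}
d\Omega=d\alpha\,d\beta\,d\gamma\,d\xi\,d\eta\;\frac{2\beta}{U^3}\,
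e^{-a\alpha-b\beta-c\gamma},\qquad
U=(\alpha+\xi)(\gamma+\eta)+\beta(\alpha+\xi+\gamma+\eta).
\end{equation}
Every subloop converges. The overall divergence is logarithmic, and for a common
mass $I=\ln(\Lambda^2/M^2)+{\rm const}$ (see the appendix). The counterterm of the
$H_1$ Yukawa matrix cancels $\Sigma$, so that $m$ remains the physical mass.

Either all three scalars are neutral, or $a$ is neutral and $b,c$ are charged.
For any function $f_{abc}$ of the scalars, Eq. (\ref{V3}) gives
$\sum Gf=(v/\sqrt2)\,\rho\rho^\dagger\rho\,(\langle f\rangle_0+\langle f\rangle_\pm)$,
where
\begin{align}
\langle f\rangle_0={}&\tfrac12{\rm Re}\,k_7\,(3f_{HHH}+f_{HAA}+f_{AAH}-f_{AHA})
\nonumber\\
&-\tfrac i2{\rm Im}\,k_7\,(3f_{AAA}+f_{AHH}+f_{HHA}-f_{HAH}),\label{sum0}\\
\langle f\rangle_\pm={}&{\rm Re}\,k_7\,f_{H\pm\pm}-i\,{\rm Im}\,k_7\,f_{A\pm\pm}.
\label{sumpm}
\end{align}
For constant $f$ these equal $2k_7^*f$ and $k_7^*f$.

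{\bf (3) The couplings of $h$}. Let $p$ and $p'$ be the incoming and outgoing
lepton momenta, with $p^2=p'^2=0$ and $q=p'-p$. The $h$ can be attached at the
cubic vertex ($X=0$) or on a scalar line ($X=a,b,c$). In the latter case the
parameter of that line splits, for example $\alpha=\alpha_1+\alpha_2$, where the
index 1 denotes the segment touching the lepton line.

We route the external momenta through the scalars. Completing the square shifts
$k$ and $l$ by
\begin{equation}
\bar k=\frac{(\beta+\gamma+\eta)j_k+\beta j_l}{U},\qquad
\bar l=\frac{\beta j_k+(\alpha+\beta+\xi)j_l}{U},
\end{equation}
where
\begin{equation}
(j_k,j_l)=\begin{cases}
(\alpha p',\ \gamma p)&X=0,\\
(\alpha_1p'+\alpha_2p,\ \gamma p)&X=a,\\
\big((\alpha+\beta_2)p'-\beta_2p,\ (\gamma+\beta_2)p-\beta_2p'\big)&X=b,\\
(\alpha p',\ \gamma_1p+\gamma_2p')&X=c.
\end{cases}
\end{equation}
It leaves a factor $e^{q^2\omega_X}$, with
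\begin{align}
U\omega_0&=\alpha\beta\gamma,&
U\omega_b&=\beta_1\alpha\gamma+\beta_2\xi\eta+\beta_1\beta_2(\alpha+\gamma+\xi+\eta),
\nonumber\\
U\omega_a&=\alpha_1[\alpha_2(\beta+\gamma+\eta)+\beta\gamma],&
U\omega_c&=\gamma_1[\gamma_2(\alpha+\beta+\xi)+\alpha\beta].
\end{align}
Between the spinors, only the $p$ component of $\bar k$ and the $p'$ component of
$\bar l$ survive, and $\slashed p\slashed p'\to-q^2$. The numerator thus becomes
$\slashed k\slashed l\to-(2\beta/U)(1+q^2\nu_X/2)$, where
\begin{equation}
\nu_X=\omega_X\quad(X=0,a,c),\qquad
\nu_b=\frac{(\beta_1\gamma-\beta_2\eta)(\beta_1\alpha-\beta_2\xi)}{\beta U}.
\end{equation}
Define
\begin{equation}\label{TX}
T_X(q^2)=\int\! d\Omega_X\,\big(1+\tfrac12q^2\nu_X\big)\,e^{q^2\omega_X},
\end{equation}
where $d\Omega_0=d\Omega$, and $d\Omega_{a,b,c}$ includes the integral over the
splitting point. The vertex with $X=0$ has the coupling $G/v$, an insertion on a
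line brings a factor $-g_X$, and the mass counterterm contributes $-\Sigma/v$.
Their sum is
\begin{gather}
K_h=\frac{v}{\sqrt2\,(16\pi^2)^2}\big(\langle T\rangle_0+\langle T\rangle_\pm\big),
\label{Kh}\\
T=\frac{T_0(m_h^2)-T_0(0)}{v}-\sum_{X=a,b,c}g_X\,T_X(m_h^2).\label{T}
\end{gather}
This is exact in $m_h$. The subtraction removes the only divergence. Since
$\omega_a\le\alpha$, $\omega_c\le\gamma$ and $\omega_0,\omega_b,|\nu_b|\le\beta$,
the integrals are real and finite whenever the extra scalars are heavier than $h$.
This includes the 126 GeV scalar of \cite{wyh}.

For heavy scalars, $T_X(0)=-\partial I/\partial X$ for $X=a,b,c$, and
\begin{equation}\label{Theavy}
T\simeq(g_a\partial_a+g_b\partial_b+g_c\partial_c)I+\frac{m_h^2}{6v}P,\qquad
P\equiv9\int\! d\Omega\,\omega_0 .
\end{equation}
The first term is the low-energy theorem. The second is of the same order in the
heavy mass and must be kept. Both $I$ and $P$ are given in closed form in the
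appendix.

{\bf (4) The dipoles}. Now we route $p$ and $p'$ through the lepton line and
expand to first order in them. For a polarization with $\epsilon\cdot q=0$, the
Gordon identity gives $\epsilon\cdot\Gamma=-2(\epsilon\cdot p)D$. We write
$\epsilon\cdot\Gamma=-G\,(\epsilon\cdot p)\int d^4k\,d^4l\,(2\pi)^{-8}\,\mathcal F$.
With $\cos^2\vartheta=(k\cdot l)^2/k^2l^2$ and $u=4\cos^2\vartheta-1$, the tensor
average needed is
\begin{equation}\label{avg}
k^\mu k^\nu l^\rho l^\sigma\to\frac{k^2l^2}{72}
\big[(5-2\cos^2\vartheta)g^{\mu\nu}g^{\rho\sigma}
+u\,(g^{\mu\rho}g^{\nu\sigma}+g^{\mu\sigma}g^{\nu\rho})\big].
\end{equation}
\begin{itemize}
\item[(i)] Photon on an internal lepton. The linear terms of
$S_{k+p'}\slashed\epsilon S_{k+p}S_{l+p}$ are
\[
-S_k\slashed p'S_k\slashed\epsilon S_kS_l-S_k\slashed\epsilon S_k\slashed pS_kS_l
-S_k\slashed\epsilon S_kS_l\slashed pS_l .
\]
In the first two, $S_kS_l$ averages to a scalar, and they vanish by the Dirac
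equation. By Eq. (\ref{avg}) the third gives $\mathcal F_1=-Wu/(3k^2l^2)$. The
other internal lepton gives the same if it is charged. The neutral diagrams
therefore have $\mathcal F=2\mathcal F_1$.

\item[(ii)] Photon on a charged scalar. The integrand is
$S_{k+p'}S_{l+p}\,\mathcal V/\Delta_a(k)$, with
\[
\mathcal V=\frac{1}{\Delta_c(l)\Delta_b(k-l+q)}
\Big[\frac{2\epsilon\cdot(k-l)}{\Delta_b(k-l)}-\frac{2\epsilon\cdot l}{\Delta_c(l-q)}\Big].
\]
At $q=0$, $\mathcal V=\epsilon\cdot\partial_l(\Delta_b\Delta_c)^{-1}$. Expanding
the lepton line and integrating by parts gives
\[
-W\big[S_k\slashed p'S_kS_l\slashed\epsilon S_l
+S_kS_l\slashed\epsilon S_l\slashed pS_l+S_kS_l\slashed pS_l\slashed\epsilon S_l\big].
\]
These three terms contribute $\mathcal F_1$, $0$ and $W\,k\cdot l/(k^2l^4)$. In
the part of $\mathcal V$ linear in $q$, tensors symmetric in $\epsilon$ and $q$
average to $\epsilon\cdot q=0$. The remainder,
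$4(\epsilon\cdot l)(k\cdot q)/(\Delta_b^2\Delta_c^2)$, contributes
$-\frac23\sin^2\vartheta/(\Delta_a\Delta_b^2\Delta_c^2)$.
\end{itemize}
Including the photon on the remaining charged lepton, the charged diagrams have
\begin{equation}\label{Fpm}
\mathcal F=2\mathcal F_1+\frac{W\,k\cdot l}{k^2l^4}
-\frac{2\sin^2\vartheta}{3\Delta_a\Delta_b^2\Delta_c^2}.
\end{equation}
All terms converge in four dimensions, in both the ultraviolet and the infrared.
In the appendix we show that $2\mathcal F_1$ gives $D=-GN/[3(16\pi^2)^2]$, and
that the other two terms give $D=GR/[4(16\pi^2)^2]$, with $N$ and $R$ defined in
Eq. (\ref{NR}). Therefore
\begin{equation}\label{Kg}
K_\gamma=-\frac{v}{\sqrt2\,(16\pi^2)^2}
\Big(\big\langle\tfrac13N\big\rangle_0+\big\langle\tfrac13N-\tfrac14R\big\rangle_\pm\Big).
\end{equation}

{\bf (5) Checks}. The divergence of Eq. (\ref{Sigma}) corresponds to a term
$-6k_7^*\rho\rho^\dagger\rho/(16\pi^2)^2$ in the beta function of the $H_1$ Yukawa
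matrix. With $k_7\to2\lambda$ and $\rho\to y$, this is the known term
$-12\lambda y^3/(16\pi^2)^2$ for the potential $\lambda(H^\dagger H)^2$ \cite{mv}.

A second check connects the functions in $K_h$ with those in $K_\gamma$. Consider
an auxiliary diagram in which the charge flows only through the scalars $c$ and
$a$. Its dipole follows from items (i) and (ii) by linearity in the charges. It
can also be calculated directly, by routing the external momenta through these
two lines. Agreement requires
\begin{equation}\label{check}
\tfrac13N-\tfrac14R(a,b,c)-\tfrac14R(c,b,a)
=\tfrac13P-\tfrac12(a\partial_a^2+c\partial_c^2)I .
\end{equation}
At $a=b=c=1$, the values in Eq. (\ref{values}) make both sides equal to
$\pi^2/9-\Phi_0/2$.

\subsection{Results and discussions}
Eqs. (\ref{structure}), (\ref{Kh}) and (\ref{Kg}) are our general result. For
scalars of nearly common mass $M\gg v$, Eqs. (\ref{Theavy}) and (\ref{values})
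reduce them, at order $1/M^2$, to
\begin{align}
K_h&=-\frac{v^2}{\sqrt2\,(16\pi^2)^2M^2}
\Big\{k_7^*\Big[3k_3+(2+\sigma)k_4-\frac{P_0m_h^2}{2v^2}\Big]+5\sigma k_5k_7\Big\},
\label{Khheavy}\\
K_\gamma&=-\frac{k_7^*\,v}{\sqrt2\,(16\pi^2)^2M^2}
\Big[\frac{\pi^2}{3}-\frac52-\frac{{\rm Cl}_2(\pi/3)}{\sqrt3}\Big].\label{Kgheavy}
\end{align}
Here $\sigma=0.264$, $P_0=0.183$, and the last bracket equals $0.204$. For the
numerical statements we take a degenerate doublet, $k_4=k_5=0$, and put
$\tilde k_3=k_3-P_0m_h^2/6v^2=k_3-0.008$. Then
\begin{equation}\label{num}
K_\gamma=-1.42\times10^{-9}\,k_7^*\Big(\frac{\rm TeV}{M}\Big)^2{\rm GeV}^{-1},\qquad
K_h=14.7\,\tilde k_3\,v\,K_\gamma .
\end{equation}

Let $\rho$ have only the entries $\rho_{\mu\tau}$, $\rho_{\tau\mu}$ and
$\rho_{\tau\tau}$, and put $x=|\rho_{\mu\tau}|^2$, $y=|\rho_{\tau\mu}|^2$,
$w=|\rho_{\tau\tau}|^2$. A matrix $\mathcal A=A_1\rho+A_3\rho\rho^\dagger\rho$ has
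\begin{gather}
\mathcal A_{\mu\mu}=A_3\,\rho_{\mu\tau}\rho_{\tau\tau}^*\rho_{\tau\mu},\nonumber\\
\mathcal A_{\mu\tau}=\rho_{\mu\tau}[A_1+A_3(x+w)],\qquad
\mathcal A_{\tau\mu}=\rho_{\tau\mu}[A_1+A_3(y+w)].\label{entries}
\end{gather}

We first discuss the LFV decays. The combination
$\rho_{\tau\mu}\mathcal A_{\mu\tau}-\rho_{\mu\tau}\mathcal A_{\tau\mu}
=A_3\rho_{\mu\tau}\rho_{\tau\mu}(x-y)$ does not contain $A_1$. The
Cauchy--Schwarz inequality then gives
\begin{equation}\label{floor}
|\mathcal A_{\mu\tau}|^2+|\mathcal A_{\tau\mu}|^2\ge|A_3|^2\,\Xi,\qquad
\Xi=\frac{xy\,(x-y)^2}{x+y},
\end{equation}
with equality for one value of $A_1$. Take $\rho_{\tau\tau}=0$. A $\mu$--$\tau$
transition then needs an odd number of $\rho$ vertices on the lepton line, and
hence an even number of mass insertions. The terms we have neglected are
therefore quadratic in the lepton masses. With $\Gamma_h=4.1$ MeV we obtain
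\begin{align}
\Br(h\to\mu\tau)&\ge3.2\times10^{-8}\,|k_7\tilde k_3|^2\,\Xi\,({\rm TeV}/M)^4,
\label{floorh}\\
\Br(\tau\to\mu\gamma)&\ge8.9\times10^{-9}\,|k_7|^2\,\Xi\,({\rm TeV}/M)^4 .
\label{floorg}
\end{align}
These hold for every $\theta$ and $Z$, and so for all quark couplings. For other
spectra one inserts Eqs. (\ref{Kh}) and (\ref{Kg}) into Eq. (\ref{floor}). Without
the cubic terms both rates could be tuned to zero. With them, no mixing angle
removes both helicity amplitudes of $h\to\mu\tau$.

The ratio of the two minima is $3.6\,\tilde k_3^2$. By the Belle limit, the
unavoidable part of $\Br(h\to\mu\tau)$ is thus at most
$1.5\times10^{-7}\tilde k_3^2$, or $2.4\times10^{-5}$ for $|k_3|\le4\pi$. In this
case a signal near the present LHC limit would still require mixing, or a second
scalar as in \cite{wyh}.

Next we turn to the muon. Since $\rho_{\mu\mu}=0$, neither $\theta$ nor $Z$ enters
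the $\mu\mu$ entries, and the two-loop terms obey
$K_\gamma Y_{\mu\mu}=K_hD_{\mu\mu}$. Eqs. (\ref{obs}) and (\ref{num}) give
\begin{gather}
\Delta a_\mu=-3.0\times10^{-10}\Big(\frac{\rm TeV}{M}\Big)^2
{\rm Re}\,(k_7^*\rho_{\mu\tau}\rho_{\tau\tau}^*\rho_{\tau\mu}),\label{amu}\\
\delta\kappa_\mu=0.040\,\tilde k_3\Big[\frac{\Delta a_\mu}{10^{-9}}
-1.07\,i\,\frac{d_\mu}{10^{-22}\,e\,{\rm cm}}\Big].\label{relation}
\end{gather}
The LFV contribution of \cite{wyh} requires a mass splitting and falls as
$m_\tau k_5v^2/M^4$, up to a logarithm. Eq. (\ref{amu}) requires no splitting and
falls as $v/M^2$. In Eq. (\ref{relation}), $M$, $k_7$ and $\rho$ have all dropped
out.

As an example, take $M=1$ TeV, $k_3=5$,
$k_7=\rho_{\tau\tau}=\rho_{\mu\tau}=-\rho_{\tau\mu}=1$, and no quark couplings. The
tree-level potential is bounded from below if $k_2k_3>2|k_7|^2$. We find
\begin{center}
\begin{tabular}{lcc}
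\hline
 &\quad one loop, Eq. (\ref{oneloop})\quad&\quad two loops\quad\\
\hline
$\Delta a_\mu$&$0.35\times10^{-10}$&$3.0\times10^{-10}$\\
$\delta\kappa_\mu$&$0.0014$&$0.060$\\
\hline
\end{tabular}
\end{center}
The $h\to\mu\mu$ rate increases by about $13\%$, although the model is exactly
aligned. The hierarchy does not signal a failure of perturbation theory. It
arises because the one-loop terms carry $m_\mu$ where the two-loop terms carry $v$.

To test this point against $\tau\to\mu\gamma$ we need $Z$. Without quark couplings
it comes from the $H^\pm$ loops, Eqs. (42)--(47) of \cite{alt}. For $M\gg m_W$,
their photon, $Z$ and $W$ exchanges are in the ratio
\[
1:\frac{(1-2s_W^2)(1-4s_W^2)}{8s_W^2c_W^2}:-\frac1{8s_W^2},
\]
and they add up to
\begin{equation}\label{Z}
Z=-\frac{k_7^*\,v}{\sqrt2\,(16\pi^2)^2M^2}\;\frac34\,g'^2(\Phi_0-2).
\end{equation}
For $g'^2=0.13$ this means $K_\gamma=6.1\,Z$. Together with Eq. (\ref{oneloop}), the
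example gives $\Br(\tau\to\mu\gamma)\simeq3\times10^{-8}$, below the Belle limit.
It illustrates the size of the effect and is not the result of a global fit.

The same comparison shows when the known two-loop formula is insufficient. For
$\rho_{\tau\tau}=0$, $x=y$ and no quark couplings, the cubic term multiplies the
$\tau\to\mu\gamma$ rate by $(1+6.1x)^2$. It dominates the amplitude for
$|\rho_{\mu\tau}|>0.4$. At $|\rho_{\mu\tau}|=1$ and $M=1$ TeV, the rate grows by a
factor of 50, and the Belle limit gives $|k_7|<1.3$ instead of $|k_7|<9.3$. The
cubic terms are therefore most important for the heavy, strongly coupled scalars
favored by LHC searches \cite{iguro}. They are much less so for the small
couplings $|\rho_{\tau\mu}|<0.18$ of \cite{wyh}.

Finally, the flavor structure used above holds to all orders for massless
leptons. In the basis where $\rho$ is diagonal, each lepton number is conserved,
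so $Y$ and $D$ are diagonal there. For $xy(x-y)\ne0$, the $\mu\tau$ block of
$\rho$ has two distinct nonzero singular values. Any diagonal matrix on this block
is then of the form $A_1\rho+A_3\rho\rho^\dagger\rho$. Eq. (\ref{entries}) gives
the sum rule
\begin{equation}\label{sumrule}
(x-y)\,\mathcal A_{\mu\mu}=\rho_{\tau\tau}^*\,
(\rho_{\tau\mu}\mathcal A_{\mu\tau}-\rho_{\mu\tau}\mathcal A_{\tau\mu}),
\qquad\mathcal A=Y,\ D .
\end{equation}
The argument does not use alignment. Among the terms independent of the lepton
masses, a shift of $h\to\mu\mu$ thus implies $h\to\mu\tau$, and a muon dipole
moment implies $\tau\to\mu\gamma$, unless $x=y$.

\section{Conclusion}
We have calculated the two-loop terms cubic in the lepton Yukawa matrix for the
$h$ couplings and the lepton dipoles in the exact alignment limit of the 2HDM.
Together with the terms linear in $\rho$, they are all the contributions through
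two loops that survive for massless leptons. Two-loop terms proportional to the
lepton masses were not calculated.

For $h\to\mu\tau$ and $\tau\to\mu\gamma$, the cubic terms give the lower bounds
(\ref{floorh}) and (\ref{floorg}), which no choice of mixing or quark couplings can
evade. For a heavy degenerate doublet the unavoidable $h\to\mu\tau$ rate lies well
below the present limit. The $\tau\to\mu\gamma$ rate can exceed the previous
two-loop prediction by a large factor.

For the muon, a degenerate TeV-scale doublet can generate a g-2 of the size of the
present central value, without the $H$--$A$ splitting on which the one-loop
mechanism relies. The accompanying change of $h\to\mu\mu$ is fixed by
Eq. (\ref{relation}) and can exceed $10\%$.

\appendix
\section{The two-loop integrals}
After the Wick rotation let $s=k^2$, $t=l^2$ and $\Delta_b=(k-l)^2+b$. Define
\begin{equation}
z=\frac{s+t+b-\sqrt{(s+t+b)^2-4st}}{2\sqrt{st}},\qquad B=\frac{z}{\sqrt{st}} .
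\end{equation}
The Gegenbauer expansion \cite{ckt} of $1/\Delta_b$ gives the angular averages
\begin{equation}
\overline{1/\Delta_b}=B,\quad\overline{\cos\vartheta/\Delta_b}=\tfrac12Bz,\quad
\overline{u/\Delta_b}=Bz^2,\quad\overline{\sin^2\vartheta/\Delta_b^2}=\tfrac34B^2 .
\end{equation}
The last follows from the second by integrating by parts in $\cos\vartheta$. The
radial measure is $st\,ds\,dt/(16\pi^2)^2$, and below $\int$ stands for
$\int_0^\infty ds\,dt$. We define
\begin{equation}\label{NR}
N=\int\frac{Bz^2}{(s+a)(t+c)},\qquad R=\int\frac{c\,z^2}{t\,(s+a)(t+c)^2}.
\end{equation}
The term $2\mathcal F_1$ in Eq. (\ref{Fpm}) contributes $-N/3$ to $(16\pi^2)^2D/G$.
The other two contribute
\begin{equation}
\frac14\int\frac{z^2}{s+a}\Big[\frac1{t(t+c)}-\frac1{(t+c)^2}\Big]=\frac R4 .
\end{equation}
In the same way,
\begin{equation}
I=\frac12\int\frac{z^2}{(s+a)(t+c)},\qquad
P=\int\frac{st\,Bz^2}{(s+a)^2(t+c)^2}=\partial_a\partial_c(acN).
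\end{equation}
This form of $P$ agrees with Eq. (\ref{Theavy}), because the Gaussian average of
$4(k\cdot l)^2-k^2l^2$ is $18\beta^2/U^2$. For large momenta
$z^2\to\min(s/t,t/s)$, which gives $I\to\ln\Lambda^2$.

We now set $b=1$ and $\zeta_2=\pi^2/6$. All functions reduce to
$J(a,c)=\int B/[(s+a)(t+c)]$. This is a second difference of the scalar two-loop
vacuum integral \cite{vac}, and equals
\begin{align}
acJ={}&\tfrac12(1-a-c)\ln a\ln c-\tfrac12\lambda\Phi\nonumber\\
&+(1-a)\Li(1-a)+(1-c)\Li(1-c)-\zeta_2 .
\end{align}
Here $\lambda=(1-a-c)^2-4ac$, and the function of Davydychev and Tausk is
\begin{gather}
\Phi=-\int_0^1\!d\chi\,\frac{\ln(c/a)+2\ln\chi}{c\chi^2+(1-a-c)\chi+a},\\
\lambda\,\partial_c\Phi=(1+a-c)\Phi+2\ln c+\frac{1-a-c}{c}\ln a .\label{dPhi}
\end{gather}
Its value at $a=c=1$ is $\Phi_0=4\,{\rm Cl}_2(\pi/3)/\sqrt3=2.3439$.

The reduction uses the identities
\begin{equation}
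z^2=(s+t+1)B-1,\qquad st\,Bz^2=[(s+t+1)^2-st]B-(s+t+1),
\end{equation}
and partial fractions. We regulate the resulting poles $1/s$ and $1/t$ as
$1/(s+\delta)$ and $1/(t+\delta)$. For $\delta\to0$ one needs
\begin{gather}
J(\delta,c)=\frac{(1-\ln\delta)\ln c}{c-1}-\frac{\zeta_2}{c}
-\frac{(c+1)\Li(1-c)}{c(c-1)},\qquad J(\delta,\delta)=\ln^2\delta+2\zeta_2-1,\\
\int_0^\infty\!ds\Big[B-\frac1{s+a}\Big]=\ln a+1-\frac{1+t}{t}\ln(1+t).\label{intB}
\end{gather}
Integrating Eq. (\ref{intB}) over $t$ with the weight $1/[(t+\delta)(t+c)]$ gives
\begin{equation}
E(a,c)=\frac1c\Big[\ln a\ln\frac c\delta+\ln c-1-(c-1)L(c)\Big],\qquad
L(c)=\frac{\zeta_2-\Li(1-c)}{c}.
\end{equation}
In these terms,
\begin{align}
acN={}&[(1-a-c)^2-ac]J(a,c)-(1-c)^2J(\delta,c)-(1-a)^2J(\delta,a)+J(\delta,\delta)
\nonumber\\
&+ac\,[E(a,c)+E(c,a)]-\ln\frac a\delta\ln\frac c\delta,\\
R={}&-c\,\partial_c\Big[\frac{(1-a)J(\delta,a)-(1-a-c)J(a,c)}{c}+E(a,c)\Big],\\
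2I={}&(1-a-c)J(a,c)-\ln a\ln c-\sum_{\chi=a,c}\big[L(\chi)+\Li(1-\chi)+\ln\chi\big]
+{\rm const}.
\end{align}
The regulator $\delta$ cancels in $N$ and $R$. For general $b$ one replaces
$a\to a/b$ and $c\to c/b$, divides $N$, $R$ and $P$ by $b$, and adds $-\ln b$ to $I$.

At $a=c=1$, Eq. (\ref{dPhi}) gives $J=\frac32\Phi_0-\zeta_2$,
$\partial_aJ=\zeta_2-\Phi_0$ and $\partial_a^2(aJ)=1-\frac23\Phi_0$. Hence
\begin{gather}
N_0=2\zeta_2-3,\qquad R_0=\Phi_0-2,\qquad P_0=3-\zeta_2-\tfrac12\Phi_0,\nonumber\\
\sigma\equiv-\partial_aI=-\partial_cI=\tfrac12(1-\zeta_2)+\tfrac14\Phi_0,\qquad
-\partial_bI=1-2\sigma,\nonumber\\
\partial_a^2I=1-\zeta_2+\tfrac13\Phi_0 .\label{values}
\end{gather}
The bracket in Eq. (\ref{Kgheavy}) is $N_0-R_0/4$.

\end{document}
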